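\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Energy Concentration for Min-Max Solutions]{A Short Proof of Energy Concentration for Min-Max Solutions of the Ginzburg-Landau Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stern's theorem that, on any closed manifold, part of the energy of the two-parameter min-max solutions of the Ginzburg-Landau equations concentrates on a nonzero stationary, rectifiable varifold of codimension two. A single $H^{-1}$ bound for the Jacobian yields both the $\eta$-ellipticity theorem and the description of the diffuse energy. The varifold is nonzero because a solution whose modulus is close to one is a strict local minimizer up to rotation.
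\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed, connected, oriented Riemannian manifold, $n\geq 2$. In \cite{S1}, Stern applied a two-parameter min-max procedure to the energies
$$E_\ep(u)=\int_M e_\ep(u),\qquad e_\ep(u):=\frac{|du|^2}{2}+\frac{(1-|u|^2)^2}{4\ep^2},$$
and obtained solutions $u_\ep\in C^\infty(M,\mathbb{C})$ of
\begin{equation}\label{gl}
\Delta u=-\ep^{-2}(1-|u|^2)u
\end{equation}
with energy $O(|\log\ep|)$. For any solution, the one-form $ju:=u^1du^2-u^2du^1$ is coclosed, so its Hodge decomposition reads
$$ju_\ep=d^*\xi_\ep+h_\ep$$
with $h_\ep$ harmonic. When $b_1(M)\neq0$, the harmonic part can carry all of the energy to leading order, and then nothing concentrates. The two theorems below are the main results of \cite{S2} (see also \cite{S3}). The first describes what is left when the harmonic part is removed.

\begin{thm}[Stern]\label{general}
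Let $u_\ep$ be solutions of \eqref{gl} with $E_\ep(u_\ep)=O(|\log\ep|)$. There are harmonic maps $\phi_\ep:M\to S^1$ and a stationary, rectifiable $(n-2)$-varifold $V$ such that, along a subsequence $\ep\to0$,
\begin{equation}\label{conv}
\frac{e_\ep(\phi_\ep^{-1}u_\ep)}{|\log\ep|}\,dv_g\to\|V\|\quad\text{and}\quad\frac{\frac12|d^*\xi_\ep|^2}{|\log\ep|}\,dv_g\to\|V\|
\end{equation}
weakly in $C^0(M)^*$, and
\begin{equation}\label{mass}
\|V\|(M)=\lim\frac{E_\ep(u_\ep)-\frac12\|h_\ep\|_{L^2}^2}{|\log\ep|}.
\end{equation}
\end{thm}

The second says that something is always left for the min-max solutions, whose definition we recall in Section \ref{secmm}.

\begin{thm}[Stern]\label{minmax}
If the $u_\ep$ are min-max solutions, then Theorem \ref{general} applies and $V\neq0$. In fact,
\begin{equation}\label{lower}
\liminf_{\ep\to0}\frac{E_\ep(u_\ep)-\frac12\|h_\ep\|_{L^2}^2}{|\log\ep|}\geq c(M)>0.
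\end{equation}
\end{thm}

The proof in \cite{S2} starts from the $\eta$-ellipticity theorem of Rivi\`ere, Lin-Rivi\`ere and Bethuel-Brezis-Orlandi \cite{Riv,LR,BBO}, which is carried over to manifolds by means of Green's function estimates for forms. It also uses the Jacobian estimate of Jerrard-Soner \cite{JS}, the $L^p$ theory of the Hodge Laplacian, and the uniform bound of Bethuel-Orlandi-Smets \cite{BOSe} for the potential energy. Nontriviality comes from a logarithmic lower bound for the min-max values and an estimate for the energy walls between homotopy classes of circle-valued maps. The later treatment of general solutions in \cite{PS} also rests on $\eta$-ellipticity and \cite{BOSe}, while that of Cheng \cite{Ch} combines $\eta$-ellipticity with higher order estimates and Preiss's theorem.

Our proof assumes none of these results. The only one that we need is $\eta$-ellipticity, and we prove it. We use textbook linear elliptic theory, Allard's rectifiability theorem, and the elementary bounds \eqref{width} that come with the min-max construction.

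The main point is Proposition \ref{gap}: whenever the radius is multiplied by $25$, the monotone energy ratio $F$ increases by at least a fixed multiple of $\min\{1,F\}$. If this failed, an $H^{-1}$ bound for $dju$ would produce a harmonic one-form on a Euclidean ball with constant, nonzero energy ratio, and no such form exists. Counting scales then gives $\eta$-ellipticity. In Section \ref{secvar}, the same $H^{-1}$ bound gives strong convergence of $|\log\ep|^{-1/2}ju_\ep$ away from the concentration set, and Theorem \ref{general} follows. In particular, $V=0$ only if $|u_\ep|\to1$ uniformly. In Section \ref{secmm}, we exclude this for min-max solutions by a computation at fixed $\ep$. The height of the energy walls is never needed, and we do not reprove the estimate for it in \cite{S2}.

\begin{remark}
Several ingredients are borrowed. The idea behind the $H^{-1}$ bound, which is to dominate a modified Jacobian by the potential term and control its Newtonian potential by monotonicity, is from \cite{BBO}. The simplification lies in combining it with div-curl compactness (cf.\ \cite{Mu}), in place of the localized Hodge decompositions and the energy decay lemma. The splitting into diffuse and concentrated energy goes back to Bethuel-Orlandi-Smets (see \cite{BOSp}). We follow \cite{Ch} in extending the limiting one-form across the concentration set, and we reproduce the blow-up argument of Ambrosio-Soner \cite{AS}.

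Stable solutions without vortices are a classical subject (see \cite{JMZ,Alm} and the first footnote of \cite{S2}). Our computation for them uses the factorization of Lassoued-Mironescu \cite{LM}, and we claim no priority for the idea of using stability here. The comparisons above concern the preprint \cite{S2}; the published account \cite{S3} may differ from it on this point.
\end{remark}

\section{Lower Bounds for the Growth of Energy Between Scales}\label{secgap}

In this section $u$ solves \eqref{gl} with $\ep\leq\ep_0(M)$, and constants depend only on $(M,g)$. We write
$$s:=1-|u|^2,\qquad w:=\frac{s^2}{4\ep^2},\qquad F(p,r):=e^{\Lambda r}r^{2-n}\int_{B_r(p)}e_\ep(u).$$
Two standard facts are proved in the appendix. The first is the pointwise estimate
\begin{equation}\label{grad}
0\leq s\leq1,\qquad |du|^2\leq 2\ep^{-2}s,\qquad\text{whence}\quad s|du|^2\leq8w.
\end{equation}
The second is the monotonicity formula: for suitable $\Lambda\geq 0$ and $r_0>0$,
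\begin{equation}\label{mono}
\frac{d}{dr}F(p,r)\geq2r^{1-n}\int_{B_r(p)}w\qquad\text{for }0<r\leq r_0.
\end{equation}
We take $r_0$ below the injectivity radius, and so small that $e^{\Lambda r_0}\leq2$ and $\frac12\delta_{ij}\leq g_{ij}\leq2\delta_{ij}$ in normal coordinates on every ball of radius $r_0$. Our goal is the following strict form of monotonicity.

\begin{prop}\label{gap}
There are constants $\kappa\in(0,1)$ and $r_1\in(0,r_0/5]$ such that, for all $p\in M$ and $\ep\leq r\leq r_1$,
$$F(p,5r)-F(p,r/5)\geq\kappa\min\{1,F(p,5r)\}.$$
\end{prop}

For a form $\omega$ on a ball $B$, let $\|\omega\|_{H^{-1}(B)}$ be the supremum of $\int\langle\omega,\zeta\rangle$ over smooth forms $\zeta$ with compact support in $B$ and $\|\nabla\zeta\|_{L^2}\leq1$.

\begin{lem}\label{key}
For $p\in M$ and $\ep\leq r\leq r_0/5$, we have
\begin{align}
\int_{B_{r/2}(p)}\Big(e_\ep(u)-\frac12|ju|^2\Big)&\leq C\int_{B_r(p)}w,\label{keya}\\
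\|dju\|_{H^{-1}(B_r(p))}^2&\leq C\big(1+F(p,5r)\big)\int_{B_r(p)}w.\label{keyb}
\end{align}
\end{lem}

\begin{proof}
Since $\bar u\,du=-\frac12ds+i\,ju$, the tensor $du^*du:=\sum_i du^i\otimes du^i$ satisfies
\begin{equation}\label{split}
du^*du-ju\otimes ju=\tfrac14ds\otimes ds+s\,du^*du\geq0.
\end{equation}
Taking the trace and using \eqref{grad} gives $0\leq e_\ep(u)-\frac12|ju|^2\leq\frac18|ds|^2+5w$. Next, \eqref{gl} implies
\begin{equation}\label{seq}
-\Delta s+2\ep^{-2}|u|^2s=2|du|^2.
\end{equation}
Multiplying by $\chi^2s$, for a cutoff function $\chi$, we get
\begin{equation}\label{cacc}
\int_M|d(\chi s)|^2+8\chi^2|u|^2w=\int_M2\chi^2s|du|^2+s^2|d\chi|^2.
\end{equation}
Choose $\chi$ supported in $B_r(p)$, with $0\leq\chi\leq1$, $\chi=1$ on $B_{r/2}(p)$, and $|d\chi|\leq3/r\leq3/\ep$. The right side of \eqref{cacc} is then at most $C\int_{B_r(p)}w$, which proves \eqref{keya}.

For \eqref{keyb}, note that $dju=2du^1\wedge du^2$ and $|u|^2dju=d|u|^2\wedge ju$. The latter identity can be rewritten as
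$$dju=2s\,dju-d(s\,ju).$$
By \eqref{grad}, $|2s\,dju|\leq16w$ and $|s\,ju|^2\leq8w$. So if $\zeta$ is supported in $B:=B_r(p)$ and $\|\nabla\zeta\|_{L^2}\leq1$, then
\begin{equation}\label{pair}
\int_B\langle dju,\zeta\rangle\leq16\int_Bw|\zeta|+C\Big(\int_Bw\Big)^{1/2}.
\end{equation}
Identify $B$ with a Euclidean ball by normal coordinates, and solve $-\Delta_0\psi=w$, $\psi|_{\partial B}=0$, for the Euclidean Laplacian $\Delta_0$. Integrating by parts, and using $|d|\zeta||\leq|\nabla\zeta|$, we find
\begin{equation}\label{dual}
\Big(\int_Bw|\zeta|\Big)^2\leq C\int_B|d\psi|^2\,dx=C\int_Bw\psi\,dx\leq C\sup_B\psi\int_Bw.
\end{equation}
By the maximum principle, the Green's function of $B$ is at most the shifted fundamental solution $|S^{n-1}|^{-1}\int_{|x-y|}^{2r}t^{1-n}dt$. Since $\dist(x,y)\leq2|x-y|$ on $B$, Fubini's theorem and \eqref{mono} give
$$\psi(x)\leq C\int_0^{4r}t^{1-n}\Big(\int_{B_t(x)}w\Big)dt\leq CF(x,4r)\leq CF(p,5r)$$
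for $x\in B$. With \eqref{pair} and \eqref{dual}, this proves \eqref{keyb}.
\end{proof}

We combine Lemma \ref{key} with a standard consequence of the ellipticity of $d+d^*$, whose proof is also in the appendix.

\begin{lem}\label{divcurl}
Let $B$ be a ball with a fixed smooth metric. Suppose that one-forms $a_k$ converge weakly to $a$ in $L^2(B)$, and that $da_k\to0$ and $d^*a_k\to0$ in $H^{-1}(B)$. Then $a$ is smooth, closed and coclosed, and $a_k\to a$ strongly in $L^2_{loc}(B)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{gap}]
If the proposition fails, there are solutions $u_k$, points $p_k$ and radii $\ep_k\leq r_k\to0$ such that $N_k:=F_k(p_k,5r_k)>0$ and
\begin{equation}\label{flat}
N_k-F_k(p_k,r_k/5)=o(\min\{1,N_k\}).
\end{equation}
Integrating \eqref{mono} from $r_k$ to $5r_k$, we deduce that
\begin{equation}\label{smallw}
r_k^{2-n}\int_{B_{r_k}(p_k)}w_k=o(\min\{1,N_k\}).
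\end{equation}

Let $a_k$ and $g_k$ be the pullbacks of $N_k^{-1/2}ju_k$ and $r_k^{-2}g$ to the unit ball $B_1\subset\mathbb{R}^n$ under $x\mapsto\exp_{p_k}(r_kx)$. The $g_k$ converge smoothly to the Euclidean metric. The $a_k$ are bounded in $L^2(B_1)$, so we may assume that they converge weakly to a form $a$. By \eqref{keyb} and \eqref{smallw},
$$\|da_k\|_{H^{-1}(B_1)}^2\leq C\,\frac{1+N_k}{N_k}\,r_k^{2-n}\int_{B_{r_k}(p_k)}w_k\to0.$$
Since $a_k$ is coclosed for $g_k$, its Euclidean divergence is
$$\partial_i\big((\delta^{ij}-\sqrt{\det g_k}\,g_k^{ij})(a_k)_j\big),$$
which also tends to $0$ in $H^{-1}(B_1)$. By Lemma \ref{divcurl}, $a_k\to a$ in $L^2(B_{1/2})$, and the components of $a$ are harmonic functions. Now \eqref{keya}, \eqref{smallw} and \eqref{flat} give
$$t^{2-n}\int_{B_t}\frac12|a|^2=\lim_{k\to\infty}\frac{F_k(p_k,tr_k)}{N_k}=1\qquad\text{for }\frac15\leq t\leq\frac12.$$
Thus the mean value of $|a|^2$ on $B_t$ is strictly decreasing in $t$ on this interval. This is impossible, because $|a|^2$ is subharmonic.
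\end{proof}

\begin{cor}[$\eta$-ellipticity]\label{eta}
Let $\eta:=\kappa/14$. If $\ep$ is sufficiently small and $F(p,\sqrt\ep)\leq\eta|\log\ep|$, then $s(p)\leq C\ep^{\eta/(n+2)}$.
\end{cor}

\begin{proof}
Put $L:=|\log\ep|$, $m:=\lceil L/7\rceil$ and $F_i:=F(p,25^i\ep)$. As $\log25<7/2$, we have $25^m\ep\leq\sqrt\ep\leq r_1$ for small $\ep$, and so
$$F_i-F_{i-1}\geq\kappa\min\{1,F_i\}\qquad\text{for }1\leq i\leq m.$$
Since $F_m\leq\eta L$, at most $L/14$ of these indices have $F_i\geq1$. Hence there is $\ell\geq L/14$ such that $F_i<1$, and therefore $F_{i-1}\leq(1-\kappa)F_i$, for $1\leq i\leq\ell$. It follows that
$$F(p,\ep)\leq(1-\kappa)^\ell\leq\ep^\eta.$$
On the other hand, $|ds|\leq3/\ep$ by \eqref{grad}, so $s\geq s(p)/2$ on the ball of radius $\ep s(p)/6$ about $p$. Integrating $w$ over this ball gives $F(p,\ep)\geq c\,s(p)^{n+2}$.
\end{proof}

\section{The Limit Varifold for General Solutions}\label{secvar}

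We now prove Theorem \ref{general}, together with the dichotomy that we need for the min-max solutions.

\begin{thm}\label{structure}
Let $u_k$ solve \eqref{gl} with $\ep=\ep_k\to0$, and suppose that $E_{\ep_k}(u_k)\leq KL_k$, where $L_k:=|\log\ep_k|$. Then the conclusions of Theorem \ref{general} hold along a subsequence. Along this subsequence, either $|u_k|\to1$ uniformly on $M$, or $\|V\|(M)\geq c(M,K)>0$.
\end{thm}

\begin{proof}
Constants may now depend on $K$. We set
$$a_k:=L_k^{-1/2}ju_k,\qquad T_k:=L_k^{-1}\big(e_{\ep_k}(u_k)g-du_k^*du_k\big).$$
The tensors $T_k$ are divergence-free, by \eqref{gl}. Passing to a subsequence, we may assume that $a_k\to a$ weakly in $L^2(M)$, that $L_k^{-1}e_{\ep_k}(u_k)dv_g$ converges weakly to a measure $\mu$, and that $T_k\,dv_g$ and $L_k^{-1}w_k\,dv_g$ converge weakly as well. By monotonicity,
\begin{equation}\label{upper}
F_k(x,r)\leq CL_k\quad\text{and}\quad\mu(B_r(x))\leq Cr^{n-2}\qquad\text{for }x\in M,\ r\leq r_0.
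\end{equation}
With $\theta:=3^{-n}\eta$, define
$$S:=\{x\in M\mid\mu(B_r(x))\geq\theta r^{n-2}\text{ for all }0<r\leq r_0\}.$$
This set is closed, since $B_r(x)\supset B_{r-\dist(x,y)}(y)$.

\medskip
\noindent\emph{Step 1: Convergence away from $S$.} Given $x\notin S$, choose $\delta\leq r_0/3$ with $\mu(B_{3\delta}(x))<\theta(3\delta)^{n-2}$. For large $k$ and every $y\in B_\delta(x)$,
$$F_k(y,\sqrt{\ep_k})\leq F_k(y,\delta)\leq2\delta^{2-n}\int_{B_{2\delta}(x)}e_{\ep_k}(u_k)\leq\eta L_k.$$
By Corollary \ref{eta},
\begin{equation}\label{clear}
1-|u_k|^2\leq C\ep_k^{\eta/(n+2)}\quad\text{on }B_\delta(x).
\end{equation}
Inserting this in \eqref{cacc}, we get
$$\int_{B_{\delta/2}(x)}w_k\leq C_\delta\,\ep_k^{\eta/(n+2)}L_k\to0.$$
Then \eqref{keyb} and \eqref{upper} show that $da_k\to0$ in $H^{-1}(B_{\delta/2}(x))$. Since $d^*a_k=0$, Lemma \ref{divcurl} applies. Thus $a$ is smooth and closed on $M\setminus S$, and $a_k\to a$ in $L^2_{loc}(M\setminus S)$. By \eqref{keya} and \eqref{split}, it follows that in $L^1_{loc}(M\setminus S)$,
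\begin{equation}\label{off}
\frac{e_{\ep_k}(u_k)}{L_k}\to\frac12|a|^2,\qquad T_k\to T_a:=\frac12|a|^2g-a\otimes a,\qquad w_k\to0.
\end{equation}

\medskip
\noindent\emph{Step 2: The form $a$ is harmonic on $M$.} For small $r$, a maximal family of disjoint $r$-balls centered on $S$ has at most $Cr^{2-n}$ members. The concentric $4r$-balls cover the $2r$-neighborhood $U_r$ of $S$, so $|U_r|\leq Cr^2$. In particular, $|S|=0$. Let $\chi_r$ be a cutoff function which vanishes near $S$, equals $1$ outside $U_r$, and satisfies $|d\chi_r|\leq1/r$. Then
$$\|d(\chi_ra)\|_{L^1}=\|d\chi_r\wedge a\|_{L^1}\leq C\|a\|_{L^2(U_r)}\to0\quad\text{as }r\to0,$$
so $da=0$ weakly on $M$. Since also $d^*a=0$ weakly, $a$ is a smooth harmonic form, with $\|a\|_{L^\infty}\leq C\|a\|_{L^2}\leq C$. Because $a$ is closed and coclosed, $T_a$ is divergence-free.

Let $\nu$ be the restriction of $\mu$ to $S$. By \eqref{off},
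\begin{equation}\label{decomp}
\mu=\nu+\tfrac12|a|^2dv_g,
\end{equation}
and consequently
\begin{equation}\label{ahlfors}
\theta r^{n-2}-Cr^n\leq\nu(B_r(x))\leq Cr^{n-2}\qquad\text{for }x\in S,\ r\leq r_0.
\end{equation}
If $S\neq\emptyset$, this gives $\nu(M)\geq c(M,K)>0$. If $S=\emptyset$, then $|u_k|\to1$ uniformly, by \eqref{clear} and the compactness of $M$. It remains to prove Theorem \ref{general} with $\|V\|=\nu$.

\medskip
\noindent\emph{Step 3: The varifold.} We have $|L_kT_k|+w_k\leq Ce_{\ep_k}(u_k)$, so by \eqref{off} there are a bounded symmetric tensor $A$ and a bounded function $f\geq0$ such that
$$T_k\,dv_g\to A\,\nu+T_a\,dv_g,\qquad L_k^{-1}w_k\,dv_g\to f\nu.$$
Moreover, $L_kT_k\leq e_{\ep_k}(u_k)g$ and $L_k\tr T_k=(n-2)e_{\ep_k}(u_k)+2w_k$. Hence
\begin{equation}\label{alg}
A\leq g\quad\text{and}\quad\tr A=n-2+2f\qquad\nu\text{-a.e.}
\end{equation}
Since $T_k$ and $T_a$ are divergence-free,
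\begin{equation}\label{stat}
\int\langle A,\nabla X\rangle\,d\nu=0\qquad\text{for every $C^1$ vector field }X.
\end{equation}

Let $x\in S$ be a Lebesgue point of $A$ with respect to $\nu$ at which \eqref{alg} holds, and use normal coordinates centered at $x$. By \eqref{ahlfors}, the measures $Z\mapsto r^{2-n}\nu(rZ)$ converge along a sequence $r\to0$ to a nonzero measure $\tau$ on $\mathbb{R}^n$, with $\tau(B_R)\leq CR^{n-2}$ for all $R$. Take $X(y)=r^{3-n}\varphi(y/r)v$ in \eqref{stat}, where $\varphi\in C_c^\infty(\mathbb{R}^n)$ and $v\in\mathbb{R}^n$. In the limit,
$$\int\langle A(x)v,\nabla\varphi\rangle\,d\tau=0.$$
So $\tau$ is invariant under translations by the image of $A(x)$. If this image has dimension $d$, then $\tau(B_R)\geq cR^d$ for large $R$, and hence $d\leq n-2$. But the eigenvalues of $A(x)$ are at most $1$, and their sum is $n-2+2f(x)$. Therefore $f(x)=0$, and $A(x)$ is the orthogonal projection onto an $(n-2)$-plane.

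These planes and the weight $\nu$ define an $(n-2)$-varifold $V$. It is stationary by \eqref{stat}, and has positive density on $S$ by \eqref{ahlfors}. Allard's theorem states that a varifold with locally bounded first variation and positive density almost everywhere is rectifiable (\cite[5.5]{All}, \cite[Theorem 42.4]{Si}). Applying it after an isometric embedding of $M$ in Euclidean space, we see that $V$ is rectifiable. (When $n=2$, this is just the finiteness of $S$.)

\medskip
\noindent\emph{Step 4: Identification of the limits.} Since $f=0$, we have $\int_Mw_k=o(L_k)$. Covering $M$ by finitely many balls and using \eqref{keya}, we obtain $\frac12|a_k|^2dv_g\to\mu$. The form $b_k:=L_k^{-1/2}h_k$ is the $L^2$ projection of $a_k$ to the finite-dimensional space of harmonic forms, so $b_k\to a$ uniformly. With \eqref{decomp}, this gives \eqref{mass}, and also
$$\frac{|d^*\xi_k|^2}{2L_k}dv_g=\Big(\frac12|a_k|^2-\langle a_k,b_k\rangle+\frac12|b_k|^2\Big)dv_g\to\mu-\frac12|a|^2dv_g=\nu.$$
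Finally, the forms $j\phi$ of harmonic maps $\phi:M\to S^1$ are the harmonic forms with periods in $2\pi\mathbb{Z}$, and these make up a lattice of full rank. Choose any $\phi_k$ for which $j\phi_k-h_k$ stays bounded. Then $L_k^{-1/2}j\phi_k\to a$ uniformly, $|u_k|^2\to1$ in $L^2$, and
$$e_{\ep_k}(\phi_k^{-1}u_k)=e_{\ep_k}(u_k)-\langle ju_k,j\phi_k\rangle+\tfrac12|u_k|^2|j\phi_k|^2.$$
After division by $L_k$, this again converges weakly to $\mu-\frac12|a|^2dv_g=\nu$. This proves \eqref{conv}.
\end{proof}

\section{Nontriviality for the Min-Max Solutions}\label{secmm}

Let $D^2\subset\mathbb{C}$ be the closed unit disk, and let $\Gamma$ be the set of continuous families $D^2\ni y\mapsto\sigma_y\in W^{1,2}(M,\mathbb{C})$ such that $\sigma_y\equiv y$ for $y\in\partial D^2$. Put
$$c_\ep:=\inf_{\sigma\in\Gamma}\sup_{y\in D^2}E_\ep(\sigma_y).$$
We call a solution $u$ of \eqref{gl} a \emph{min-max solution} if $E_\ep(u)=c_\ep$ and there are $\sigma^i\in\Gamma$ and $y_i\in D^2$ with
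\begin{equation}\label{mmdef}
\sup_yE_\ep(\sigma^i_y)\to c_\ep\quad\text{and}\quad\sigma^i_{y_i}\to u\text{ in }W^{1,2}.
\end{equation}
All solutions produced by the construction of \cite{S1} are of this kind.\footnote{In \cite{S1} the potential is modified where $|u|\geq2$. This makes no difference, since retraction onto $D^2$ does not increase either energy, and the families used there take values in $D^2$.} By \cite[Sections 2 and 4]{S1}, for small $\ep$,
\begin{equation}\label{width}
0<c_\ep\leq K(M)|\log\ep|.
\end{equation}

We recall why these bounds are elementary. By degree theory, every family contains a map of mean zero, so $c_\ep>0$ by the Poincar\'e inequality. For the upper bound, a generic linear projection of a triangulation of $M$ gives a Lipschitz map $P:M\to\mathbb{C}$ which pushes $dv_g$ forward to a measure of bounded density. Let $y':=y/(1-|y|)$, and let $\sigma_y$ be the retraction onto $D^2$ of $\ep^{-1}(P+y')$. Its energy density is at most $C(\ep^2+|P+y'|^2)^{-1}$, whose integral is $O(|\log\ep|)$ uniformly in $y$.

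Theorem \ref{minmax} will follow from the next lemma.

\begin{lem}\label{locmin}
Let $u$ solve \eqref{gl} with $\ep\leq\ep_0$, and suppose that $1-|u|^2\leq\frac1{32}$ on $M$. For $v\in W^{1,2}(M,\mathbb{C})$, set
$$\rho(v):=\min_{\lambda\in S^1}\|v/u-\lambda\|_{W^{1,2}}.$$
Then there are $c,\delta>0$, which may depend on $\ep$, such that
$$E_\ep(v)\geq E_\ep(u)+c\,\rho(v)^2\qquad\text{whenever }\rho(v)\leq\delta.$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{minmax}]
Suppose that a min-max solution $u$ satisfies the hypotheses of the lemma, and take $\sigma^i$ and $y_i$ as in \eqref{mmdef}. The constant map $1$ belongs to every family and has energy $0<E_\ep(u)$, so $\rho(1)>\delta$. On the other hand, $\rho(\sigma^i_{y_i})\to0$. Since $\rho$ is continuous and $D^2$ is connected, for large $i$ the family $\sigma^i$ contains a map with $\rho=\delta$. This map has energy at least $c_\ep+c\delta^2$, contradicting \eqref{mmdef}.

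Hence every min-max solution with $\ep\leq\ep_0$ has $\min_M|u|^2<\frac{31}{32}$. By \eqref{width} and Theorem \ref{structure}, every sequence $\ep_k\to0$ therefore has a subsequence along which Theorem \ref{general} holds with $\|V\|(M)\geq c(M)>0$. In view of \eqref{mass}, this also proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{locmin}]
We may assume that $E_\ep(v)<\infty$. After rotating $v$, we may also assume that the minimum defining $\rho(v)$ is attained at $\lambda=1$. Write $v=uz$ and $z=1+\beta$, with $\beta=\beta_1+i\beta_2$. Then $\|\beta\|_{W^{1,2}}=\rho(v)$, and minimality in $\lambda$ gives $\int_M\beta_2=0$.

With $s=1-|u|^2$ as before, direct expansion gives
\begin{align*}
e_\ep(uz)-e_\ep(u)={}&\frac{|u|^2}{2}|dz|^2+\frac{|u|^4}{4\ep^2}(1-|z|^2)^2+\langle ju,jz\rangle\\
&+\frac{|z|^2-1}{2}\Big(|du|^2-\frac{|u|^2s}{\ep^2}\Big)-\frac14\langle ds,d|z|^2\rangle.
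\end{align*}
The second line integrates to zero, by \eqref{seq} tested against $|z|^2-1$. Also, $jz=2\beta_1d\beta_2+d(\beta_2-\beta_1\beta_2)$ and $d^*ju=0$. Thus
$$E_\ep(v)-E_\ep(u)=\int_M\frac{|u|^2}{2}|d\beta|^2+\frac{|u|^4}{4\ep^2}(2\beta_1+|\beta|^2)^2+2\beta_1\langle ju,d\beta_2\rangle.$$
By hypothesis, $|u|^2\geq|u|^4\geq\frac34$. By \eqref{grad}, $|ju|\leq\frac1{4\ep}$, so
$$|2\beta_1\langle ju,d\beta_2\rangle|\leq\tfrac14\big(|d\beta|^2+\ep^{-2}\beta_1^2\big).$$
With $q:=2+2/n$, we also have
$$(2\beta_1+|\beta|^2)^2\geq2\beta_1^2-2|\beta|^q.$$
Indeed, the left side is at least $2\beta_1^2-|\beta|^4$, which suffices where $|\beta|\leq1$, and the right side is negative where $|\beta|>1$. Altogether,
$$E_\ep(v)-E_\ep(u)\geq\frac18\int_M\big(|d\beta|^2+\ep^{-2}\beta_1^2\big)-\frac1{2\ep^2}\int_M|\beta|^q.$$
By the Poincar\'e inequality for $\beta_2$ and the embedding $W^{1,2}\subset L^q$, the right side is at least $2c\,\rho(v)^2-C\ep^{-2}\rho(v)^q$ for some $c>0$. Since $q>2$, the lemma follows.
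\end{proof}

\section{Appendix: Three Standard Facts}

\subsection{The Gradient Estimate}
We prove \eqref{grad}, which is a form of the estimate in \cite{S1}. At a negative minimum of $s$, the left side of \eqref{seq} would be negative, so $s\geq0$. Choose $\ep_0\in(0,1)$ with $\mathrm{Ric}\geq-\frac12\ep_0^{-2}g$. By \eqref{gl},
$$\ep^2\langle du,d\Delta u\rangle=\tfrac12|ds|^2-s|du|^2,$$
so for $\ep\leq\ep_0$ the Bochner formula gives $\frac{\ep^2}{2}\Delta|du|^2\geq-(s+\frac12)|du|^2$. Together with \eqref{seq}, this shows that $Q:=|du|^2-2\ep^{-2}s$ satisfies
$$\frac{\ep^2}{2}\Delta Q\geq|u|^2Q+\frac12|du|^2.$$
At a positive maximum of $Q$ we would have $|du|^2\geq Q>0$, and hence $\Delta Q>0$, which is impossible. Thus $Q\leq0$.

\subsection{Monotonicity}
We prove \eqref{mono} by the usual argument (cf.\ \cite{BBO,S2}). The tensor $T:=e_\ep(u)g-du^*du$ is divergence-free, and satisfies
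$$T\leq e_\ep(u)g,\qquad|T|\leq Ce_\ep(u),\qquad\tr T=(n-2)e_\ep(u)+2w.$$
For small $r$, the field $X:=\frac12\nabla\dist(p,\cdot)^2$ satisfies $|\nabla X-g|\leq Cr$ on $B_r(p)$. Writing $I(r):=\int_{B_r(p)}e_\ep(u)$, we obtain from the divergence theorem
$$rI'(r)\geq\int_{B_r(p)}\langle T,\nabla X\rangle\geq(n-2-\Lambda r)I(r)+2\int_{B_r(p)}w$$
for some $\Lambda(M)\geq0$. Multiplying by $e^{\Lambda r}r^{1-n}$ gives \eqref{mono}.

\subsection{Proof of Lemma \ref{divcurl}}
The limit $a$ is weakly closed and coclosed, and hence smooth. For $B'\Subset B$, the interior estimate for the first order elliptic operator $d+d^*$ (see \cite[Chapter 5, Section 11]{Tay}) reads
$$\|b\|_{L^2(B')}\leq C\big(\|(d+d^*)b\|_{H^{-1}(B)}+\|b\|_{H^{-1}(B)}\big).$$
Apply it to $b=a_k-a$. The first term on the right tends to zero by hypothesis, and the second because the inclusion $L^2(B)\subset H^{-1}(B)$ is compact. \qed

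\end{document}
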